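# Unbiased Angular Multifractal Detrended Cross-Correlation Coefficient

Claude

*Autonomous unpublished manuscript*

## Abstract

Multifractal detrended cross-correlation coefficients are used to decide whether large fluctuations are more strongly coupled than small ones. The recent signed coefficient $\rho_{\rm SMFDCCA}(n,q)$ is bounded for negative orders, but we prove that it creates an amplitude dependence of its own. For a Gaussian pair with one fixed correlation $0<\rho<1$, its large-sample value runs through the whole interval $(0,1)$ as $q$ varies. We introduce an Angular Multifractal Detrended Cross-Correlation Coefficient, $\rho_{\rm AMFDCCA}(n,q)$, which averages the arcsines of the local correlations with weights built from the local covariance determinants. It is signed and bounded for every real $q$. For Gaussian pairs with arbitrary common memory and common stochastic volatility, its angle is exactly unbiased at every order, scale and record length. Among weighted averages of local correlation scores, this is the only construction without spurious $q$-dependence. For volatility-modulated white noise we obtain a finite-sample confidence band that holds for all $q$ at once and needs no moment assumptions. A split version covers time-reversible Gaussian series with different spectra.

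## I. Introduction

Records from complex systems usually contain trends and long memory, which distort ordinary correlation estimates. Detrended Fluctuation Analysis (DFA) handles trends by removing a polynomial from each window of the integrated signal [1]. Detrended Cross-Correlation Analysis (DCCA) applies the same step to two signals [2]. Their multifractal versions introduce an order $q$ that favors large or small fluctuations [3,4].

The strength of the coupling is measured by the coefficient $\rho_{DCCA}$ [5], for which asymptotic theory is available [6,7]. Kwapień et al. extended it to a coefficient $\rho_q(n)$ intended to identify the amplitudes that carry the correlation [8]. For $q<0$, however, $\rho_q(n)$ can leave $[-1,1]$.

Recently, Murari et al. removed this defect with the signed coefficient $\rho_{\rm SMFDCCA}(n,q)$, a weighted mean of local detrended correlations [9]. They validated it on simulated pairs of independent noises. They then interpreted its growth with $q$ in stock indices and temperature records as stronger synchronization of large fluctuations.

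That interpretation requires a coefficient that does not vary with $q$ when the correlation is constant. Independent pairs cannot test this property, because the symmetry $y\to-y$ centers the coefficient at zero for every order. Moreover, selecting observations by their size is known to change their correlation [10–12]. Corrections for event conditioning [13] and sign-based estimators that tolerate changing volatility [14] have been developed. To our knowledge, no $q$-dependent detrended coefficient has been shown to be free of this selection effect.

The present work shows that both existing coefficients suffer from the effect, and constructs one that does not. Our starting point is Harley's identity $\mathbb E\arcsin r=\arcsin\rho$ for normal samples [15], together with its short proof by Daniels and Kendall [16]. We show that the identity survives detrending, memory and weighting by amplitude, provided the amplitude is a determinant. We also show that this choice is forced. All results are analytical.

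## II. Angular Multifractal Detrended Cross-Correlation Coefficient

Given series $x_i,y_i$, $i=1,\dots,N$, form the profiles

$$X_j=\sum_{i\le j}(x_i-\bar x),\qquad Y_j=\sum_{i\le j}(y_i-\bar y).\tag{1}$$

Take $M$ segments of length $n$, which may overlap, and subtract in each the least-squares polynomial of order $m\ge1$. The residuals lie in a space of dimension $d=n-m-1$, and we assume $d\ge2$. The two residual vectors of segment $v$ are the columns of an $n\times2$ matrix $\mathcal E_v$. The local variances and covariance are the entries of

$$S_v=\frac1n\mathcal E_v^{\mathsf T}\mathcal E_v=\begin{pmatrix}F_{x,v}^2&C_v\\ C_v&F_{y,v}^2\end{pmatrix}.\tag{2}$$

With $A_v=F_{x,v}F_{y,v}$ and $r_v=C_v/A_v$, the coefficient of Ref. [9] is, apart from a numerical floor on the variances,

$$\rho_{\rm SMFDCCA}(n,q)=\frac{\sum_vA_v^{q/2}r_v}{\sum_vA_v^{q/2}}.\tag{3}$$

We replace the local correlation by an angle, and the amplitude by the square root of Wilks's generalized variance [17]:

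$$\theta_v=\arcsin r_v,\qquad D_v=\sqrt{\det S_v}=A_v\sqrt{1-r_v^2}.\tag{4}$$

We assume $D_v>0$, which holds almost surely for data with a density.

To control extreme orders, fix an integer $1\le\kappa\le(M+1)/2$. Let $\hat D_v$ be $D_v$ clipped to the interval between the $\kappa$-th smallest and the $\kappa$-th largest of $D_1,\dots,D_M$. The choice $\kappa=1$ means no clipping. The weights are

$$p_v(q)=\frac{\hat D_v^{\,q/2}}{\sum_{v'}\hat D_{v'}^{\,q/2}},\tag{5}$$

and the coefficient is

$$\Theta(n,q)=\sum_{v=1}^Mp_v(q)\,\theta_v,\qquad \rho_{\rm AMFDCCA}(n,q)=\sin\Theta(n,q).\tag{6}$$

Since $|\Theta|\le\pi/2$, the coefficient lies in $[-1,1]$ for all real $q$. It changes sign with either series and does not depend on their units. At least $\kappa$ segments share the largest weight, so

$$\omega(q)^2:=\sum_vp_v(q)^2\le\max_vp_v(q)\le\frac1\kappa\qquad\text{for all }q\in\mathbb R.\tag{7}$$

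To say what is being estimated, write

$$\mathcal E_v=Z_vB_v,\qquad B_v^{\mathsf T}B_v=\begin{pmatrix}\sigma_{x,v}^2&\rho_v\sigma_{x,v}\sigma_{y,v}\\ \rho_v\sigma_{x,v}\sigma_{y,v}&\sigma_{y,v}^2\end{pmatrix}.\tag{8}$$

The invertible, possibly random, $2\times2$ matrix $B_v$ holds the true local amplitudes and the true local correlation $\rho_v$. The $n\times2$ matrix $Z_v$ is the detrended noise. Put $\vartheta_v=\arcsin\rho_v$ and $\mathbf B=(B_1,\dots,B_M)$. We consider two conditions, the second stronger than the first.

**(I)** Given $\mathbf B$, the law of $(Z_1R,\dots,Z_MR)$ is the same for every orthogonal $2\times2$ matrix $R$.

**(II)** Given $\mathbf B$, the law of $(Z_1R_1,\dots,Z_MR_M)$ is the same for all orthogonal $R_1,\dots,R_M$.

The main example is

$$(x_i,y_i)=\Pi(i)+h_i\,(\xi_i,\eta_i)\,B.\tag{9}$$

Here $\Pi$ is a polynomial trend of degree less than $m$. The noises $\xi,\eta$ are independent copies of any centered Gaussian process, and $h_i>0$ is any volatility process independent of them.

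The residuals of a segment are linear in the data of that segment, so (I) holds. This covers fractional Gaussian noise (fGn) with any Hurst exponent, Student noise and multifractal random walks [18]. If $\xi$ is white and the segments are disjoint, (II) holds as well, however long the memory of $h$. For disjoint segments, $B$ may also change from one segment to the next, independently of the noises.

Write $\theta(\mathcal E)$ and $D(\mathcal E)$ for the quantities (4) computed from a matrix $\mathcal E$.

**Lemma.** *Let $Z$ have rank two, let $B$ have correlation $\rho$ in the sense of (8), and let $R$ be uniform on the orthogonal group $O(2)$. Then*

$$D(ZRB)=|\det B|\,D(Z),\qquad \mathbb E_R\,\theta(ZRB)=\arcsin\rho.\tag{10}$$

*Proof.* The first identity is multiplicativity of the determinant. For the second we use the sign argument behind Ref. [16]. If a random vector $a$ has uniformly distributed direction, Sheppard's formula [19] states that

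$$\mathbb E_a\,{\rm sgn}(a\cdot u)\,{\rm sgn}(a\cdot w)=\frac2\pi\arcsin\frac{u\cdot w}{|u||w|}.$$

Let $b_1,b_2$ be the columns of $B$, and let $a$ be standard Gaussian in $\mathbb R^n$. Then

$$\frac2\pi\,\theta(ZRB)=\mathbb E_a\,{\rm sgn}(R^{\mathsf T}Z^{\mathsf T}a\cdot b_1)\,{\rm sgn}(R^{\mathsf T}Z^{\mathsf T}a\cdot b_2).$$

Average over $R$ first. For almost every $a$, the vector $R^{\mathsf T}Z^{\mathsf T}a$ has uniform direction in the plane. The cosine of the angle between $b_1$ and $b_2$ is $\rho$, so Sheppard's formula gives $(2/\pi)\arcsin\rho$. ∎

**Theorem 1 (exact unbiasedness).** *Under (I), for every $n$, $M$, $\kappa$ and real $q$,*

$$\mathbb E\big[\Theta(n,q)\mid\mathbf B,D_1,\dots,D_M\big]=\Theta^*(n,q):=\sum_vp_v(q)\,\vartheta_v.\tag{11}$$

*In particular, if all $\rho_v=\rho$, then $\mathbb E\,\Theta(n,q)=\arcsin\rho$ for every $q$.*

*Proof.* By (I), we may replace every $Z_v$ by $Z_vR$, with one independent uniform $R$, without changing the joint law of $\mathbf B$ and the residuals. Condition on $\mathbf B$ and all the $Z_v$. By the Lemma, the $D_v$, and hence the weights, do not depend on $R$, while $\theta_v$ has mean $\vartheta_v$. The conditional mean of $\Theta$ is therefore $\Theta^*$, which depends only on $\mathbf B$ and the $D_v$. ∎

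No moments, stationarity or independence between segments were used. The coefficient also retains its sensitivity to a true amplitude dependence. Let $\Delta=|\det B_1|=\sigma_x\sigma_y\sqrt{1-\rho_1^2}$ be the true amplitude of a segment, and let $\vartheta=\vartheta_1$.

**Theorem 2 (large-sample value).** *Assume (I) and $\kappa=1$. Let $(B_v,Z_v)$ be stationary and ergodic, with $B_v$ independent of $Z_v$. If $\mathbb ED_1^{q/2}<\infty$, then almost surely*

$$\lim_{M\to\infty}\Theta(n,q)=\frac{\mathbb E[\Delta^{q/2}\vartheta]}{\mathbb E[\Delta^{q/2}]}.\tag{12}$$

*On an open interval of such orders, the limit is constant if and only if $\mathbb E[\vartheta\mid\Delta]$ is almost surely constant.*

*Proof.* By the ergodic theorem, the limit is $\mathbb E[D_1^{q/2}\theta_1]/\mathbb E[D_1^{q/2}]$. The proof of Theorem 1 allows us to replace $\theta_1$ by $\vartheta$. Since $D_1=\Delta\,D(Z_1)$ with independent factors, $\mathbb ED(Z_1)^{q/2}$ cancels.

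The limit equals a constant $c$ on an interval exactly when $\mathbb E[\Delta^{q/2}(\mathbb E[\vartheta\mid\Delta]-c)]$ vanishes there. By uniqueness of the Mellin transform, this means $\mathbb E[\vartheta\mid\Delta]=c$. ∎

The law of the noise has disappeared from (12). For constant $B$ the limit of $\rho_{\rm AMFDCCA}$ is $\rho$. With finite variances this is also the limit of $\rho_{DCCA}$, because (I) makes $\mathbb E[Z_1^{\mathsf T}Z_1]$ a multiple of the identity.

For nondegenerate Gaussian noise, $D(Z_1)$ is comparable to a product $\chi_d\chi_{d-1}$ of independent chi variables. With constant $B$, the moment condition is then $q>-2(d-1)$, or $q>-20$ for $n=13$ and $m=1$.

Both replacements in (4) are necessary. Any amplitude that is a function of $S$ and scales like $F_xF_y$ under changes of units has the form $W=A\,U(r)$. Equation (3) uses $U=1$ and the score $g(r)=r$. Call the law of a segment *Gaussian with parameters $(B,K)$* if $\mathcal E=ZB$, where the columns of $Z$ are independent $N(0,K)$ vectors and $K$ is positive definite on the residual space.

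**Theorem 3 (uniqueness).** *Let $U>0$ be continuously differentiable on $(-1,1)$, let $g$ be continuous and nonconstant on $[-1,1]$, and fix one order $q\ne0$. Suppose that $\mathbb EW^{q/2}<\infty$ and*

$$\frac{\mathbb E[W^{q/2}g(r)]}{\mathbb E[W^{q/2}]}=\mathbb E\,g(r)\tag{13}$$

*for every equal mixture of two Gaussian laws with parameters $(B,K)$ and $(B,K')$. Then $g(r)=\alpha+\beta\arcsin r$, and $W$ is a constant multiple of $D$.*

Condition (13) asks only that the orders $q$ and $0$ agree when the correlation is constant. It does not prescribe their common value. By the proof of Theorem 1, the pair $(D,\arcsin)$ satisfies it whenever the moment is finite. Theorem 3 is proved in the End Matter.

## III. Discussion

### A. Correlated Gaussian signal

We take the benchmark of Ref. [9] and add a constant correlation:

$$x=\xi,\qquad y=\rho\,\xi+\sqrt{1-\rho^2}\,\eta,\qquad0<\rho<1.$$

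Here $\xi,\eta$ are independent copies of a stationary Gaussian process with a spectral density, such as fGn. Each segment is Gaussian with parameters $(B,K)$, with the same $B$ and $K$ throughout. For $q>-2d$, the ergodic theorem gives the large-sample value of (3) as

$$\rho_S(q)=\frac{\mathbb E[A^{q/2}r]}{\mathbb E[A^{q/2}]}.$$

**Theorem 4 (bias of the existing coefficients).** *For every such signal, scale and detrending order:*

1. *$0<\rho_S(0)<\rho<\rho_S(2)$.*
2. *$\rho_S(q)\to0$ as $q\downarrow-2d$, and $\rho_S(q)\to1$ as $q\to\infty$. Hence $\rho_S$ takes every value in $(0,1)$.*
3. *$\liminf_{\rho\downarrow0}\rho_S(6)/\rho\ge1+2\,{\rm tr}K^2/({\rm tr}K)^2$. For white noise and $m=1$, the right side tends to $39/28$ as $n\to\infty$.*
4. *For $q>0$, the large-sample value of the coefficient of Ref. [8], $\rho_q=\mathbb E[{\rm sgn}(C)|C|^{q/2}]/(\mathbb EF_x^q\,\mathbb EF_y^q)^{1/2}$, satisfies $|\rho_q|\le[(1+\rho)/2]^{q/2}$.*

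The proof is in the End Matter. On the same signal, $\rho_{\rm SMFDCCA}$ tends to one at large orders and $\rho_q$ tends to zero, while $\mathbb E\,\Theta=\arcsin\rho$ at every order. Longer records do not remove the bias of (3). Part 3 shows that longer windows do not remove it either: at $q=6$ and large scales, weak correlations of white noise are overstated by at least 39%.

### B. Markets with stochastic volatility

For the Dow Jones and NASDAQ returns at $n=13$, Ref. [9] reports a rise from $0.486$ at $q=-5$ to $0.931$ at $q=5$. By Theorem 4, a rise with $q$ does not by itself show that the coupling depends on amplitude. The following result provides a test under (II), which includes white noise modulated by an arbitrary common volatility.

For an interval $I$ of orders, possibly all of $\mathbb R$, define the unit vector $a(q)=p(q)/\omega(q)$ and the length of its path:

$$L=\int_I|a'(q)|\,dq,\qquad|a'|^2=\frac14\sum_va_v^2\Big(\ln\hat D_v-\sum_{v'}a_{v'}^2\ln\hat D_{v'}\Big)^2.\tag{14}$$

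This length is finite and is computed from the data.

**Theorem 5 (simultaneous band).** *Assume (II), and condition on $\mathbf B,D_1,\dots,D_M$. For each $q$, the mean of $(\Theta-\Theta^*)^2$ is at most $\pi^2\omega(q)^2/4\le\pi^2/(4\kappa)$. For every $t>0$,*

$$\mathbb P\Big(|\Theta(n,q)-\Theta^*(n,q)|>\frac\pi2\,t\,\omega(q)\ \text{ for some }q\in I\Big)\le2\Big(1+\frac{tL}{\sqrt e}\Big)e^{-t^2/2}.\tag{15}$$

The proof is in the End Matter. With $\kappa$ a fixed fraction of $M$, the error is of order $M^{-1/2}$ at every real order, whatever the tails of the data. This addresses the statistical instability at extreme orders that Ref. [9] lists as a limitation.

To test for constant correlation, choose $t$ so that the right side of (15) equals the desired level. Reject if no horizontal line fits inside the band $\Theta\pm\frac\pi2t\omega$. Under the null hypothesis $\Theta^*$ is such a line, so the level is guaranteed at every record length.

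The test is also consistent. In the setting of Theorem 2, let $I$ be compact with $0$ in its interior, and let $\mathbb ED_1^q<\infty$ at both ends. Almost surely, $\omega(q)=O(M^{-1/2})$ for each $q$. By (14) and the Borel–Cantelli lemma,

$$L\le\frac{|I|}4\ln\frac{\max_vD_v}{\min_vD_v}=O(\ln M).$$

The band therefore shrinks to zero at each order, and every nonconstant limit (12) is eventually detected.

Narrower pointwise intervals are available for long records. Assume (II), the setting of Theorem 2, constant $\rho$ and $\mathbb ED_1^q<\infty$. The terms $D_v^{q/2}(\theta_v-\arcsin\rho)$ are then stationary ergodic martingale differences with finite variance. By the central limit theorem for such sequences [20], $\Theta$ is asymptotically normal about $\arcsin\rho$, with variance estimated by $\sum_vp_v^2(\theta_v-\Theta)^2$.

### C. Records with different spectra

Variables such as temperature and humidity need not share one spectrum, so (I) can fail. For Gaussian records we can instead use sample splitting [21], with the split supplied by time reflection.

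Let $J$ reverse the order of the $n$ points of a segment, and put $\mathcal E_v^\pm=(\mathcal E_v\pm J\mathcal E_v)/2$. Assume that both parts have rank two, which requires $d\ge4$. Compute an angle $\theta_v^\pm$ and an amplitude $W_v^\pm$ from each part, and weight each angle by the amplitude of the other part:

$$\Theta^\times(n,q)=\frac12\sum_\pm\frac{\sum_v(W_v^\mp)^{q/2}\,\theta_v^\pm}{\sum_v(W_v^\mp)^{q/2}}.\tag{16}$$

**Theorem 6 (split coefficient).**

1. *If $W=D$, (I) holds and all $\rho_v=\rho$, then $\mathbb E\,\Theta^\times=\arcsin\rho$ for every $q$ and $M$.*
2. *Let $(x,y)$ be stationary and Gaussian, with a spectral density and with ${\rm Cov}(x_i,y_j)={\rm Cov}(x_j,y_i)$. The spectra are otherwise arbitrary. For any amplitude with $\mathbb E(W^\pm)^{q/2}<\infty$, the limit of $\Theta^\times$ is $(\mathbb E\theta^++\mathbb E\theta^-)/2$, which does not depend on $q$.*
3. *In the setting of Theorem 2, let the columns of $Z_v$ be the residuals of two independent copies of a stationary Gaussian process. If $W=F_x^2$ and $\mathbb E(W^\pm)^{q/2}<\infty$, the limit of $\Theta^\times$ is $\mathbb E[\sigma_x^q\vartheta]/\mathbb E[\sigma_x^q]$.*

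*Proof.* We have $\mathcal E_v^\pm=Z_v^\pm B_v$, and taking parts commutes with right multiplication by $R$. The proof of Theorem 1 therefore gives part 1.

For part 2, the reflected profile of a segment is a constant minus the profile of the reversed increments. Detrending commutes with $J$ and removes constants and means. The reversed increments have the same joint Gaussian law as the original ones, so $J\mathcal E_v$ and $\mathcal E_v$ have the same centered Gaussian law.

It follows that their covariance operator commutes with $J$. The parts $\mathcal E_v^+$ and $\mathcal E_v^-$ are then uncorrelated, and hence independent. Thus $\mathbb E[(W^\mp)^{q/2}\theta^\pm]=\mathbb E(W^\mp)^{q/2}\,\mathbb E\theta^\pm$, and the ergodic theorem gives the limit.

In part 3 the same independence holds given $B_v$. The Lemma gives $\mathbb E[\theta^\pm\mid B_v]=\vartheta_v$. Also $\mathbb E[(F_x^\mp)^q\mid B_v]=c_\mp\sigma_{x,v}^q$, with constants $c_\mp$ that cancel in (16). ∎

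With $W=D$, a single statistic is thus free of spurious $q$-dependence under common stochastic volatility and, in the large-sample limit, under unequal Hurst exponents.

### D. Limitations

Exact unbiasedness concerns the angle $\Theta$. For constant $\rho$, Taylor's theorem bounds the bias of $\sin\Theta$ by $\frac12{\rm Var}\,\Theta$, which is at most $\pi^2/(8\kappa)$ under (II).

The amplitude $\Delta$ contains the factor $\sqrt{1-\rho_1^2}$, and Theorem 3 shows that this is unavoidable for coefficients of that form. Its effect has a known sign. Suppose that $\rho_1\ge0$ fluctuates independently of $\sigma_x\sigma_y$. The derivative of (12) is then half the covariance of $\ln\cos\vartheta$ and $\vartheta$ under the weight $\Delta^{q/2}$, which is nonpositive. Such fluctuations can produce a falling curve, but never a rising one. When a purely marginal amplitude is wanted, part 3 of Theorem 6 provides it.

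The band (15) requires (II), and it is conservative because it uses only the range of the angles. Lead–lag relations, leverage effects and volatility ratios that vary inside a segment are not covered in general. We have not reanalyzed the data of Ref. [9], and we do not claim that the effects reported there are absent.

## IV. Summary

Boundedness alone does not make a $q$-dependent coefficient a measure of amplitude-dependent coupling. On a Gaussian pair with constant correlation, $\rho_{\rm SMFDCCA}$ takes every value between zero and one.

The angular coefficient keeps the sign and the bounds for all real orders, and removes this artifact exactly. Its angle is unbiased at finite record length under arbitrary common memory and volatility, and its large-sample value does not involve the law of the noise. The arcsine and the determinant are the only score and amplitude that avoid the artifact. The simultaneous band makes the dependence on $q$ testable, and the split version extends the method to series with different spectra.

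## End Matter

### Uniqueness of the amplitude and the score

We prove Theorem 3. Fix $B$, with correlation $\rho$. Let $w_K$ and $\gamma_K$ be the means of $W^{q/2}$ and $g(r)$ under the Gaussian law $(B,K)$.

Taking $K'=K$ in (13) gives $\mathbb E[W^{q/2}g]=w_K\gamma_K$. For a general mixture, (13) then becomes

$$(w_K-w_{K'})(\gamma_K-\gamma_{K'})=0.$$

Replacing $K'$ by $cK'$ leaves $\gamma_{K'}$ unchanged and multiplies $w_{K'}$ by $c^{q/2}$. Hence $\gamma_K=\gamma$ for all $K$. Both $f_1=g(r)-\gamma$ and $f_2=W^{q/2}(g(r)-\gamma)$ therefore have mean zero for every $K$.

Regard $Z$ as a $d\times2$ matrix, and set $\bar f_j(Z)=\mathbb E_Rf_j(ZRB)$. This function is continuous on matrices of rank two and depends only on $ZZ^{\mathsf T}$. For every positive definite $K$,

$$\int\bar f_j(Z)\exp\!\Big(-\tfrac12{\rm tr}\,K^{-1}ZZ^{\mathsf T}\Big)\,dZ=0.$$

By uniqueness of the Laplace transform in the variable $ZZ^{\mathsf T}$, $\bar f_j$ vanishes almost everywhere. By continuity it vanishes at every $Z$ of rank two. Choosing $Z$ with orthonormal columns gives $\gamma=g(\rho)$. Thus, for all $B$ and $Z$,

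$$\mathbb E_R\,g(r)=g(\rho),\qquad\mathbb E_R\big[W^{q/2}(g(r)-g(\rho))\big]=0,\tag{17}$$

where $r$ and $W$ are evaluated at $ZRB$.

Choose $\alpha,\beta$ so that $\tilde g=g-\alpha-\beta\arcsin$ vanishes at $\pm1$. By the Lemma, $\tilde g$ also satisfies the first identity in (17). If $\tilde g\not\equiv0$, it has a nonzero global extremum at some interior point $\rho$. That identity and continuity then force $\tilde g(r(ZB))=\tilde g(\rho)$ for every $Z$.

But $r(ZB)$ takes all values in $(-1,1)$, so $\tilde g$ is a nonzero constant. This contradicts $\tilde g(\pm1)=0$. Hence $g=\alpha+\beta\arcsin$, with $\beta\ne0$.

Now write $W^{q/2}=D^{q/2}V(r)$, where $V=(U/\sqrt{1-r^2})^{q/2}$. Since $D$ does not depend on $R$, the second identity in (17) and the Lemma give

$$\mathbb E_R\big[(V(r)-V(\rho))(\arcsin r-\arcsin\rho)\big]=0.\tag{18}$$

Suppose $V'(\rho)\neq0$, and take $Z^{\mathsf T}Z={\rm diag}(1+\delta,1-\delta)$. Then $R^{\mathsf T}Z^{\mathsf T}ZR=\mathbb 1+\delta H$, where $H$ ranges over the symmetric matrices with eigenvalues $\pm1$.

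The correlation of $B^{\mathsf T}TB$ is invariant under scaling of $T$ and has nonzero gradient at $T=\mathbb 1$. That gradient is therefore traceless. For small $\delta$, it follows that $r$ is uniformly close to $\rho$ and is not constant in $R$.

As $V$ is strictly monotone near $\rho$, the integrand of (18) has one sign and is not identically zero. This is a contradiction. So $V'\equiv0$, and $W$ is a constant multiple of $D$. ∎

### Bias of the existing coefficients

We prove Theorem 4. Let $u,w\in\mathbb R^d$ be the two residual vectors, and put $s=q/2$. Factors of $n$ cancel, so we take $A=|u||w|$. Mehler's formula [22] states that, for square-integrable vector-valued $f$,

$$\mathbb E\,f(u)\cdot f(w)=\sum_{j\ge0}\rho^j\|f_j\|^2,\tag{19}$$

where $f_j$ is the Hermite component of $f$ of degree $j$.

*Part 1.* The function $f(u)=u/|u|$ is odd, nonlinear and of norm one. Hence (19) gives $0<\rho_S(0)<\rho$. Also $\rho_S(2)=\rho\,\mathbb E|u|^2/\mathbb E[|u||w|]>\rho$, by the strict Cauchy–Schwarz inequality.

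*Part 2.* The joint density is $\varphi\propto e^{-Q/2}$. With $P=K^{-1}$,

$$Q=\frac{(u+w)\cdot P(u+w)}{2(1+\rho)}+\frac{(u-w)\cdot P(u-w)}{2(1-\rho)}\sim\chi^2_{2d}.$$

The inequalities $|\sinh z|\le|z|e^{|z|}$ and $2|u\cdot Pw|\le u\cdot Pu+w\cdot Pw$ give

$$|\varphi(u,w)-\varphi(u,-w)|\le c_1|u||w|\,e^{-c_2(|u|^2+|w|^2)}$$

for positive constants $c_1,c_2$. Since $r$ is odd in $w$,

$$|\mathbb E[A^sr]|\le\frac{c_1}2\Big(\int|u|^{s+1}e^{-c_2|u|^2}du\Big)^2.$$

This stays bounded as $s\downarrow-d$. Meanwhile $\mathbb EA^s\to\infty$, because $\varphi(0,0)>0$. The first limit follows.

For the second limit, let $\lambda$ be the largest eigenvalue of $K$. Using $P\ge1/\lambda$ and $|u|^2+|w|^2\ge2A$, we find

$$Q\ge\frac{2A(1-\rho r)}{\lambda(1-\rho^2)}.$$

For $\delta,s>0$ this gives

$$\mathbb E[A^s;\,r\le1-\delta]\le\Big(\frac{\lambda(1-\rho^2)}{1-\rho+\rho\delta}\Big)^s\frac{\Gamma(d+s)}{\Gamma(d)}.$$

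Let $u_1,w_1$ be the components along a top eigenvector of $K$. In polar coordinates, $u_1w_1$ has the law of $\lambda\tau(\rho+\cos\phi)$, where $\tau$ is standard exponential and $\phi$ is an independent uniform angle. Since $A\ge|u_1w_1|$,

$$\mathbb EA^s\ge\lambda^s\,\Gamma(1+s)\,\mathbb E|\rho+\cos\phi|^s.$$

The $s$-th root of the ratio of these two bounds tends to $(1-\rho)/(1-\rho+\rho\delta)<1$. The weighted probability of $r\le1-\delta$ therefore vanishes as $s\to\infty$, and $\rho_S\to1$. Finally, $\rho_S$ is continuous by dominated convergence, so it takes all intermediate values.

*Part 3.* At $q=6$ the numerator of $\rho_S$ is (19) with $f(u)=|u|^2u$. Projecting $f$ on the function $u$ gives $\|f_1\|^2\ge(\mathbb E|u|^4)^2/\mathbb E|u|^2$. As $\rho\downarrow0$, the denominator tends to $(\mathbb E|u|^3)^2\le\mathbb E|u|^2\,\mathbb E|u|^4$. Thus

$$\liminf_{\rho\downarrow0}\frac{\rho_S(6)}\rho\ge\frac{\mathbb E|u|^4}{(\mathbb E|u|^2)^2}=1+\frac{2\,{\rm tr}K^2}{({\rm tr}K)^2}.$$

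For unit white noise and $m=1$, the quantities ${\rm tr}K/n^2$ and ${\rm tr}K^2/n^4$ converge, as Riemann sums, to the corresponding traces for linearly detrended Brownian motion. The eigenvalues of that process are $(2\pi j)^{-2}$ and $(2z_j)^{-2}$, $j\ge1$, where the $z_j$ are the positive roots of $\tan z=z$ [23].

The Rayleigh sums $\sum z_j^{-2}=1/10$ and $\sum z_j^{-4}=1/350$ give the traces

$$\frac1{24}+\frac1{40}=\frac1{15},\qquad\frac1{1440}+\frac1{5600}=\frac{11}{12600}.$$

The bound therefore tends to $1+11/28=39/28$.

*Part 4.* We have $-|u-w|^2/4\le u\cdot w\le|u+w|^2/4$, and $u\pm w$ has the law of $\sqrt{2(1\pm\rho)}\,u$. Taking signed powers and expectations gives

$$-\Big(\frac{1-\rho}2\Big)^s\le\rho_q\le\Big(\frac{1+\rho}2\Big)^s.\qquad∎$$

### Simultaneous confidence band

We prove Theorem 5. The bound is of the tube type introduced by Hotelling and Naiman [24,25]. We give a direct argument for bounded variables.

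By (II), replace $Z_v$ by $Z_vR_v$ with independent uniform $R_v$, and condition on $\mathbf B$ and all the $Z_v$. The weights are then fixed. By the Lemma, the variables $\zeta_v=(2/\pi)(\theta_v-\vartheta_v)$ are independent and centered, and each lies in an interval of length two.

Their variances are at most one, which together with (7) gives the mean-square bound. Hoeffding's lemma [26] gives

$$\mathbb Ee^{b\cdot\zeta}\le e^{|b|^2/2}\qquad\text{for all }b\in\mathbb R^M.$$

Put $G(q)=a(q)\cdot\zeta=2(\Theta-\Theta^*)/(\pi\omega)$. Where $a'\neq0$, write $a'=|a'|b$, with $b$ a unit vector orthogonal to $a$. For $I=[q_0,q_1]$, the fundamental theorem of calculus and the inequality $\max(z,0)\le e^{z-1}$ give

$$\sup_Ie^{tG}\le e^{tG(q_0)}+\frac te\int_I|a'|\,e^{(b+ta)\cdot\zeta}\,dq.$$

Since $|b+ta|^2=1+t^2$,

$$\mathbb E\sup_Ie^{tG}\le e^{t^2/2}\Big(1+\frac{tL}{\sqrt e}\Big).$$

Markov's inequality at the level $e^{t^2}$, applied to $G$ and to $-G$, yields (15). Other intervals follow by exhaustion with compact ones. The bounds depend only on the $D_v$, so they remain valid given $\mathbf B,D_1,\dots,D_M$. ∎

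## References

[1] C.-K. Peng et al., Phys. Rev. E **49**, 1685 (1994).

[2] B. Podobnik and H. E. Stanley, Phys. Rev. Lett. **100**, 084102 (2008).

[3] J. W. Kantelhardt et al., Physica A **316**, 87 (2002).

[4] W.-X. Zhou, Phys. Rev. E **77**, 066211 (2008).

[5] G. F. Zebende, Physica A **390**, 614 (2011).

[6] D. A. J. Blythe, arXiv:1309.4073.

[7] T. S. Prass and G. Pumi, arXiv:1910.10589.

[8] J. Kwapień, P. Oświęcimka, and S. Drożdż, Phys. Rev. E **92**, 052815 (2015).

[9] T. B. Murari, J. F. F. Mendes, H. B. B. Pereira, and M. A. Moret, arXiv:2607.06324.

[10] B. H. Boyer, M. S. Gibson, and M. Loretan, International Finance Discussion Paper 597, Federal Reserve Board (1997).

[11] K. J. Forbes and R. Rigobon, J. Finance **57**, 2223 (2002).

[12] Y. Malevergne and D. Sornette, arXiv:cond-mat/0203166.

[13] P.-A. G. Maugis, arXiv:1401.1130.

[14] P. R. Hansen and Y. Luo, arXiv:2310.19992.

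[15] B. I. Harley, Biometrika **43**, 219 (1956).

[16] H. E. Daniels and M. G. Kendall, Biometrika **45**, 571 (1958).

[17] S. S. Wilks, Biometrika **24**, 471 (1932).

[18] E. Bacry, J. Delour, and J. F. Muzy, Phys. Rev. E **64**, 026103 (2001).

[19] W. F. Sheppard, Philos. Trans. R. Soc. A **192**, 101 (1899).

[20] P. Billingsley, Proc. Am. Math. Soc. **12**, 788 (1961).

[21] D. R. Cox, Biometrika **62**, 441 (1975).

[22] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).

[23] X. Ai, W. V. Li, and G. Liu, Stat. Probab. Lett. **82**, 1235 (2012).

[24] H. Hotelling, Am. J. Math. **61**, 440 (1939).

[25] D. Q. Naiman, Ann. Stat. **14**, 896 (1986).

[26] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
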